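\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem{pro}{Proposition}
\newtheorem{ques}{Question}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\orb}{\operatorname{Orb}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{Weak periodic orbits inside homoclinic classes\\ without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
X.~Wang proved that every non-hyperbolic homoclinic class of a $C^1$-generic diffeomorphism contains periodic orbits with a Lyapunov exponent arbitrarily close to $0$. We obtain a version for \emph{every} $C^1$ diffeomorphism when the stable or the unstable dimension is one, and so for all classes in dimensions two and three. The main step uses no perturbation: a class with a dominated splitting of codimension one is hyperbolic as soon as its periodic orbits are uniformly hyperbolic at the period. Smooth examples show that this fails for all other pairs of dimensions. We also answer a question of Wang. Non-hyperbolic dominated classes whose periodic exponents stay away from $0$ exist in every dimension at least three, and do not exist on surfaces, even in class $C^1$.
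\end{abstract}

\section{Introduction}

\subsection{Backgrounds and main results}

Let $M$ be a closed manifold of dimension $d\geq 2$. The work of Liao, Ma\~n\'e, Aoki and Hayashi on the stability conjecture~\cite{l2,m,ao,h} shows that a failure of hyperbolicity can be detected on periodic orbits. After a $C^1$-small perturbation, some periodic orbit is \emph{weak}: it has a Lyapunov exponent close to $0$. The same problem for a single homoclinic class is harder. The class need not be isolated, so a weak orbit near it may lie outside it.

Let $p$ be a hyperbolic periodic point. Its \emph{index} $\ind(p)$ is its stable dimension. A hyperbolic periodic orbit is \emph{(homoclinically) related} to $p$ if its stable and unstable manifolds have transverse intersections with the unstable and stable manifolds of $\orb(p)$, respectively. The \emph{homoclinic class} $H(p)$ is the closure of the union of these orbits.

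\begin{theo}[Wang~\cite{w}]\label{wang}
Let $f$ be generic in $\diff^1(M)$. If $H(p)$ is not hyperbolic, then the periodic orbits related to $p$ have Lyapunov exponents arbitrarily close to $0$.
\end{theo}

Cheng, Crovisier, Gan, Wang and Yang~\cite{ccgwy} went on to find a non-hyperbolic ergodic measure on such a class, again for generic $f$. Some hypothesis on $f$ is needed, because of the horseshoes with an internal tangency studied in~\cite{r,clr}. Those examples have no dominated splitting, and Wang asked whether there is one that does~\cite[Question 2]{w}. He observed that~\cite{ps2} excludes this for $C^2$ surface diffeomorphisms, and left the $C^1$ case open.

Our main result has no genericity assumption.

\begin{maintheo}
Let $f$ be any diffeomorphism in $\diff^1(M)$ and let $p$ be a hyperbolic periodic point of index $1$ or $d-1$. Assume that $H(p)$ is not hyperbolic, and let $\eps>0$.
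\begin{enumerate}
\item If $d=2$ and $H(p)$ has a dominated splitting, then some periodic orbit of $f$ related to $p$ has a Lyapunov exponent in $(-\eps,\eps)$.
\item In general, for every $C^1$-neighborhood $\mathcal U$ of $f$ there is a periodic orbit $O$ of $f$, related to $p$, with the following property. For every neighborhood $V$ of $O$ there is $g\in\mathcal U$, equal to $f$ on $O\cup\orb(p)$ and outside $V$, for which $O$ is still related to $p$ and has a Lyapunov exponent in $(-\eps,\eps)$.
\end{enumerate}
\end{maintheo}

When $d\leq 3$, item 2 applies to every non-hyperbolic homoclinic class of every diffeomorphism. In the indices $1$ and $d-1$ it implies Theorem~\ref{wang}, by the usual Baire argument~\cite[Lemma 2.1]{yg}. The weak orbit is already an orbit of $f$, only its derivative is adjusted, and no connecting lemma is used. We show below that both the dimension in item 1 and the range of indices in item 2 are optimal.

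\subsection{Main theorem restated}

The Main Theorem comes from a criterion for hyperbolicity that involves no perturbation. We write $\mu_O$ for the invariant probability on a periodic orbit $O$.

\begin{defi}\label{period}
Suppose that $H(p)$ has a dominated splitting $E\oplus F$ with $\dim E=\ind(p)$. The class is \emph{hyperbolic at the period} if there are $m\geq1$ and $\chi>0$ such that every periodic orbit $O$ related to $p$ satisfies
\[
\frac1m\int\log\|Df^m|_E\|\,d\mu_O\leq-\chi,\qquad
\frac1m\int\log\|Df^{-m}|_F\|\,d\mu_O\leq-\chi .
\]
\end{defi}

By subadditivity the inequalities pass to all multiples of $m$. So the property does not depend on the metric. For a one-dimensional bundle, the inequality is just a bound on the Lyapunov exponent of $O$ along it.

\begin{theoa}
Let $f\in\diff^1(M)$. Suppose that $H(p)$ has a dominated splitting $E\oplus F$ with $\dim E=\ind(p)$, and that $\dim E=1$ or $\dim F=1$. If $H(p)$ is hyperbolic at the period, then it is hyperbolic.
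\end{theoa}

The closest earlier result is due to Bonatti, Gan and Yang~\cite{bgy}. They reach this conclusion in any dimension when one of the two bundles is already known to be uniformly contracted or expanded. It is also known when the class has the shadowing property~\cite{wx}. In codimension one, hyperbolicity had been proved for robustly expansive classes~\cite{ppsv} and for structurally stable ones~\cite{ww,wx}. Theorem~A makes none of these assumptions.

\subsection{Sharpness}

\begin{theob}
Let $i,j\geq1$. In each of the two cases below, there is a $C^\infty$ diffeomorphism of a closed manifold of dimension $i+j$ with a \emph{non-hyperbolic} class $H(p)$ that has a dominated splitting $E\oplus F$, with $\dim E=\ind(p)=i$, and has the stated property.
\begin{enumerate}
\item If $(i,j)\neq(1,1)$: the Lyapunov exponents of the periodic orbits related to $p$ are uniformly bounded away from $0$.
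\item If $i,j\geq2$: the class is hyperbolic at the period, and the conclusion of item 2 of the Main Theorem fails for small $\eps$ and $\mathcal U$.
\end{enumerate}
\end{theob}

Thus Theorem~A holds for a pair of dimensions $(i,j)$ exactly when $\min(i,j)=1$. We also get a complete answer to Question~2 of~\cite{w}.

\begin{cor}
There is a non-hyperbolic homoclinic class of a $C^1$ diffeomorphism in dimension $d$, with a non-trivial dominated splitting and with the exponents of all related periodic orbits uniformly away from $0$, if and only if $d\geq3$.
\end{cor}

In the intermediate indices one could still hope to create \emph{new} weak orbits. We do not settle this, and our results do not imply Theorem~\ref{wang} in those indices.

\begin{ques}
Let $f$ be arbitrary, let $2\leq\ind(p)\leq d-2$, and suppose that $H(p)$ is not hyperbolic. Are there diffeomorphisms arbitrarily $C^1$-close to $f$ with arbitrarily weak periodic orbits related to the continuation of $p$?
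\end{ques}

\subsection{Propositions for the proof of Theorem A}

The proof rests on two propositions, stated in Section~\ref{s.A}. Proposition~\ref{p1} holds in all dimensions. It says that $E$ is uniformly contracted along the forward orbits of the homoclinic points that lie in a fixed compact piece of the unstable manifold of $p$. Its proof combines Pliss times with the Liao--Gan shadowing lemma, as in~\cite{l2,bgy}.

Proposition~\ref{p2} is the new ingredient. When $\dim F=1$, it allows us to replace the past of a homoclinic orbit, at a Pliss time, by a past of bounded length. In~\cite{w} a weak set is connected to $p$ by perturbation. Here we use instead that stable discs are hypersurfaces, and hence are locally ordered. Following arcs whose iterates stay short is an idea of Pujals and Sambarino~\cite{ps1}, but we need no distortion estimate.

\subsection{Organization of the paper}

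Section~\ref{s.pre} collects the tools. Section~\ref{s.main} reduces the Main Theorem to Theorem~A, and Section~\ref{s.A} reduces Theorem~A to the two propositions. These are proved in Sections~\ref{s.p1} and~\ref{s.p2}. Section~\ref{s.ex} contains the examples.

\section{Preliminary}\label{s.pre}

We write $W^s$ and $W^u$ for the stable and unstable manifolds of $\orb(p)$, and $\cH$ for the set of their transverse intersection points. It is classical that $H(p)=\overline{\cH}$. For a function $\varphi$ we put $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ f^i$. For a linear isomorphism $A$ we put $\mathfrak m(A)=\|A^{-1}\|^{-1}$. A continuous invariant splitting $E\oplus F$ over a compact invariant set is \emph{dominated} if, for some $m\geq 1$, we have $\|Df^m|_{E(x)}\|<\mathfrak m(Df^m|_{F(x)})$ at every point $x$ of the set.

In Sections~\ref{s.metric} and~\ref{s.discs}, and in Sections~\ref{s.A}--\ref{s.p2}, the class $H(p)$ is hyperbolic at the period.

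\subsection{An adapted metric}\label{s.metric}

The following is a variant of the construction in~\cite{g1}.

\begin{lem}\label{metric}
There are a smooth Riemannian metric and $\gamma\in(0,\frac12)$ such that the functions $a(x)=\log\|Df|_{E(x)}\|$ and $b(x)=\log\mathfrak m(Df|_{F(x)})$ satisfy:
\begin{enumerate}
\item[(i)] $b-a>20\gamma$ on $H(p)$;
\item[(ii)] $a<-10\gamma$ and $b>10\gamma$ on $\orb(p)$;
\item[(iii)] $\int a\,d\mu_O<-10\gamma$ and $\int b\,d\mu_O>10\gamma$ for every $O$ related to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Replace $m$ by a large multiple. Then, for some small $\gamma$, the functions $a_0=\frac1m\log\|Df^m|_E\|$ and $b_0=\frac1m\log\mathfrak m(Df^m|_F)$ satisfy (i)--(iii) with $22\gamma$ and $11\gamma$ in place of $20\gamma$ and $10\gamma$.

Cut an orbit segment into blocks of length $m$ in the $m$ possible ways, and average. This gives $\|Df^n|_{E(x)}\|\leq Ce^{S_na_0(x)}$ with $C$ uniform. Hence
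\[
\|v\|_*^2=\sum_{n\geq0}\|Df^nv\|^2e^{-2S_na_0(x)-\gamma n},\qquad v\in E(x),
\]
defines a continuous Euclidean norm on $E$, and $\|Dfv\|_*\leq e^{a_0(x)+\gamma/2}\|v\|_*$. The same construction for $f^{-1}$ gives a norm on $F$ with $\|Dfv\|_*\geq e^{b_0(x)-\gamma/2}\|v\|_*$. Declare $E$ and $F$ orthogonal, extend the metric to $M$, and approximate it by a smooth one.
\end{proof}

Fix a compact neighborhood $U$ of $H(p)$ so small that the splitting and (i) extend to the maximal invariant set $\Lambda$ in $U$. Extend $a$ and $b$ continuously to $M$, and put $\|a\|=\max|a|$. Near $\Lambda$, fix thin continuous cone fields $\cC^E$ and $\cC^F$ around $E$ and $F$. If they are thin enough, we can choose $\delta>0$ with the following properties.
\begin{enumerate}
\item[(D1)] If $d(x,y)\leq4\delta$, then $|a(x)-a(y)|\leq\gamma$ and $|b(x)-b(y)|\leq\gamma$.
\item[(D2)] If $x\in H(p)$ and $d(x,y)\leq\delta$, then $y\in U$, the map $Df$ sends $\cC^F(y)$ strictly into $\cC^F(f(y))$, and $\|Dfv\|\geq e^{b(x)-\gamma}\|v\|$ for $v\in\cC^F(y)$.
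\item[(D3)] The local manifolds $W^s_{loc}$ and $W^u_{loc}$ of $\orb(p)$, of radius $2\delta$, are tangent to the cones, and $f^{-1}$ shortens all arcs in $W^u_{loc}$.
\end{enumerate}
By (ii) and (D1), $a<-9\gamma$ and $b>9\gamma$ on both local manifolds. We write $W^u_j=f^j(W^u_{loc})$ and $W^s_j=f^{-j}(W^s_{loc})$.

\subsection{Invariant discs and shadowing}\label{s.discs}

Let $C\geq0$. A point $x\in\Lambda$ is \emph{$C$-contracting} if $S_na(x)\leq C-2\gamma n$ for all $n\geq0$. It is \emph{$C$-expanding} if $S_nb(f^{-n}x)\geq2\gamma n-C$ for all $n\geq0$. The next lemma is a standard consequence of the plaque family theorem; see~\cite[Theorem 5.5]{hps} and~\cite[Section 8]{abc}.

\begin{lem}\label{discs}
For each $C$ there are $r>0$ and $K\geq1$ such that every $C$-contracting point $x$ is the center of a $C^1$ disc $\Sigma^s(x)$ of dimension $\dim E$ and radius $r$, tangent to $\cC^E$, with
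\[
d(f^nx,f^ny)\leq Ke^{-\gamma n}d(x,y)\qquad\text{for } y\in\Sigma^s(x),\ n\geq0.
\]
Symmetrically, every $C$-expanding point has a disc $\Sigma^u(x)$ tangent to $\cC^F$.
\end{lem}

We will use two consequences.
\begin{itemize}
\item If $x\in\cH$, then $\Sigma^s(x)$ is a submanifold of full dimension in $W^s$, and it lies in some $W^s_j$. The same holds for $\Sigma^u(x)$ in $W^u$.
\item If a $C$-contracting point $x$ and a $C$-expanding point $y$ are close enough, in terms of $C$, then $\Sigma^s(x)$ and $\Sigma^u(y)$ meet transversally. The distance from the intersection point to $x$ and $y$ tends to $0$ with $d(x,y)$.
\end{itemize}

A pair $(x,n)$, with $x\in H(p)$ and $n\geq1$, is a \emph{string} if
\[
S_ka(x)\leq-3\gamma k\quad\text{and}\quad S_kb(f^{n-k}x)\geq3\gamma k\qquad\text{for }0\leq k\leq n.
\]

\begin{lem}[Liao~\cite{l1}, Gan~\cite{gan}]\label{shadow}
For each $\eps>0$ there is $\eta>0$ with the following property. Let $(x,n)$ and $(x',n')$ be strings with $d(f^nx,x')<\eta$ and $d(f^{n'}x',x)<\eta$. Then there is a point $q=f^{n+n'}(q)$ with $d(f^iq,f^ix)\leq\eps$ for $0\leq i<n$ and $d(f^{n+i}q,f^ix')\leq\eps$ for $0\leq i<n'$.
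\end{lem}

\subsection{Perturbation techniques}

These two results are used only in Section~\ref{s.main}. We state them in the form given in~\cite[Section 2]{ww}.

\begin{lem}[Liao~\cite{l2}, Ma\~n\'e~{\cite[Lemma II.3]{m}}]\label{mane}
Consider a family of periodic orbits of $f$. Suppose that there is $\eta>0$ such that, along each of them, every $\eta$-perturbation of the sequence of derivatives has a hyperbolic product. Then there are $m\geq1$, $C>0$ and $\lambda\in(0,1)$ such that every point $q$ of the family, of period $\tau$, satisfies $\|Df^m|_{E^s(q)}\|\,\|Df^{-m}|_{E^u(f^mq)}\|<\lambda$ and, with $k=\lfloor\tau/m\rfloor$,
\[
\prod_{i=0}^{k-1}\|Df^m|_{E^s(f^{im}q)}\|<C\lambda^k,\qquad
\prod_{i=0}^{k-1}\|Df^{-m}|_{E^u(f^{-im}q)}\|<C\lambda^k.
\]
\end{lem}

\begin{lem}[Gourmelon~\cite{g2}]\label{gour}
For each $C^1$-neighborhood $\mathcal U$ of $f$ there is $\eta>0$ with the following property. Let $O\neq\orb(p)$ be related to $p$, and let $V$ be a neighborhood of $O$ disjoint from $\orb(p)$. Consider a continuous path of $\eta$-perturbations of $Df$ along $O$, starting at $Df$, all with hyperbolic product. Then there is $g\in\mathcal U$, equal to $f$ on $O$ and outside $V$, such that $Dg$ along $O$ is the endpoint of the path and $O$ is related to $p$ for $g$.
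\end{lem}

\section{From norms to exponents: reduction of the Main Theorem}\label{s.main}

In item 1 both bundles are one-dimensional. If the exponents of the related orbits were bounded away from $0$, the class would be hyperbolic at the period, and so hyperbolic by Theorem~A.

For item 2, take a small $\eta$ as in Lemma~\ref{gour}. Let $\mathcal F$ be the family of periodic orbits related to $p$ other than $\orb(p)$. The class is not a single orbit, so their union is dense in $H(p)$.

Suppose that, along some $O\in\mathcal F$, some $\eta$-perturbation of $Df$ has a non-hyperbolic product. Follow the straight segment from $Df$ to this perturbation, and stop just before the first non-hyperbolic parameter. At that point some exponent lies in $(-\eps,\eps)$, and Lemma~\ref{gour} gives the conclusion.

Otherwise Lemma~\ref{mane} applies to $\mathcal F$. Its first inequality gives a dominated splitting $E\oplus F$ on $H(p)$ with $\dim E=\ind(p)$. Take logarithms in the product inequalities and average over $q\in O$. For all $O$ of period at least some $\tau_0$, we get
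\[
\int\log\|Df^m|_E\|\,d\mu_O\leq\tfrac12\log\lambda,\qquad
\int\log\|Df^{-m}|_F\|\,d\mu_O\leq\tfrac12\log\lambda.
\]
The exponents in $\mathcal F$ are bounded away from $0$, since otherwise multiplying $Df$ by a scalar close to $1$ would give a non-hyperbolic product. So a limit of orbits in $\mathcal F$ of period less than $\tau_0$ is a hyperbolic periodic orbit, and there are only finitely many such orbits. These orbits and $\orb(p)$ satisfy Definition~\ref{period} once $m$ is replaced by a large multiple. Hence $H(p)$ is hyperbolic at the period. By Theorem~A it is hyperbolic, a contradiction. \qed

\section{Anchoring implies hyperbolicity: proof of Theorem A}\label{s.A}

Let $\cP$ be the set of \emph{Pliss points} in $\cH$:
\[
\cP=\{x\in\cH:\ S_na(x)\leq-4\gamma n\ \text{ for all }n\geq0\}.
\]

\begin{defi}
A sequence $(x_k)$ in $\cH$ is \emph{$\rho$-anchored} if there are one integer $j$ and points $v_k\in\cH\cap W^u_j$ such that $d(f^nv_k,f^nx_k)\leq\rho$ for all $k$ and all $n\geq0$.
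\end{defi}

\begin{pro}\label{p1}
For each $j$ there is $C$ such that, for all $n\geq0$,
\begin{align*}
S_na(x)&\leq C-6\gamma n&&\text{if }x\in\cH\cap W^u_j,\\
S_nb(f^{-n}x)&\geq6\gamma n-C&&\text{if }x\in\cH\cap W^s_j.
\end{align*}
\end{pro}

\begin{pro}\label{p2}
If $\dim F=1$, then every sequence in $\cP$ has a $2\delta$-anchored subsequence.
\end{pro}

The next two lemmas hold in all dimensions, so they also apply to $f^{-1}$.

\begin{lem}\label{both}
A sequence of points of $\cH$ that are $C$-contracting and $C$-expanding, for a common $C$, has a $\delta$-anchored subsequence.
\end{lem}

\begin{proof}
Pass to a subsequence $(x_k)$ of very small diameter. Then $\Sigma^u(x_1)$ meets each $\Sigma^s(x_k)$ transversally at a point $v_k$ with $Kd(v_k,x_k)\leq\delta$. These points belong to $\cH$, and $\Sigma^u(x_1)$ lies in some $W^u_j$.
\end{proof}

\begin{lem}\label{contract}
If every sequence in $\cP$ has a $2\delta$-anchored subsequence, then there is $C$ such that $S_na\leq C-4\gamma n$ on $H(p)$ for all $n\geq0$.
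\end{lem}

\begin{proof}
For $x\in\cH$ define $\Phi$ on $\mathbb Z$ by $\Phi(0)=0$ and $\Phi(n+1)-\Phi(n)=a(f^nx)+4\gamma$. Then $f^nx\in\cP$ exactly when $\Phi(n)\geq\Phi(l)$ for all $l\geq n$. By (ii), $\Phi(n)\to\mp\infty$ as $n\to\pm\infty$. So the orbit of $x$ visits $\cP$ at arbitrarily large positive and negative times.

For $x\in\cP$, let $t(x)\geq1$ be the first return time to $\cP$. It is the first integer at which $\Phi$ attains its maximum over $[1,\infty)$. In particular $\Phi(t(x))\geq\Phi(1)\geq-\|a\|$.

Suppose that $t(x_k)\to\infty$ for some sequence in $\cP$. We may assume that it is $2\delta$-anchored. Proposition~\ref{p1} and (D1) give $S_na(x_k)\leq C-5\gamma n$, with $C$ independent of $k$. Hence $-\|a\|\leq C-\gamma\,t(x_k)$, a contradiction.

So $t$ is bounded, and every point of $\cH$ enters $\cP$ in bounded time. The inequality follows on $\cH$, and then on its closure.
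\end{proof}

\begin{proof}[Proof of Theorem A]
Replacing $f$ by $f^{-1}$ if necessary, assume that $\dim F=1$. By Proposition~\ref{p2} and Lemma~\ref{contract}, the bundle $E$ is uniformly contracted, and all points of $\cH$ are $C$-contracting for one $C$.

The Pliss points of $f^{-1}$ are the points $x\in\cH$ with $S_nb(f^{-n}x)\geq4\gamma n$ for all $n$. They are both $C$-expanding and $C$-contracting. Lemmas~\ref{both} and~\ref{contract}, applied to $f^{-1}$, now show that $F$ is uniformly expanded. (This last step is the theorem of~\cite{bgy}.)
\end{proof}

\section{Homoclinic points with a bounded past: proof of Proposition 1}\label{s.p1}

By symmetry it is enough to prove the first inequality. Choose $\eps\leq\delta$ so small that any periodic point in $\Lambda$ that is $0$-contracting, $0$-expanding and $2\eps$-close to $\orb(p)$ is related to $p$. This is possible by Lemma~\ref{discs} and (ii). Let $\eta\leq\eps$ be given by Lemma~\ref{shadow}.

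Replacing $x$ by a bounded backward iterate changes only the constant $C$. So we need only consider points of $\cH\cap W^u_{loc}$ whose backward orbits stay within $\eta/3$ of $\orb(p)$. For such a point $x_k$, define $\Phi_k$ on $\mathbb Z$ by $\Phi_k(0)=0$ and
\[
\Phi_k(n+1)-\Phi_k(n)=a(f^nx_k)+6\gamma.
\]
Since $x_k\in W^s$, we have $\Phi_k(n)\to-\infty$ as $n\to+\infty$. Let $n_k\geq0$ maximize $\Phi_k$ over $[0,\infty)$. If the inequality fails, we can choose the $x_k$ so that $\Phi_k(n_k)\to\infty$. Then $n_k\to\infty$.

\paragraph{A long string with weak contraction.}
Put $y_k=f^{n_k}x_k$. By maximality, $S_na(y_k)\leq-6\gamma n$ for all $n\geq0$, and $S_na(f^{-n}y_k)\geq-6\gamma n$ for $0\leq n\leq n_k$. Combine the second inequality with (i), and recall that $b>9\gamma$ on the backward orbit of $x_k$. We get
\begin{equation}\label{back}
S_nb(f^{-n}y_k)\geq9\gamma n\qquad\text{for all }n\geq0.
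\end{equation}

For $t\geq0$, the sequence $\Phi_k(-t)$ increases, with steps between $3\gamma$ and $\|a\|$. Let $t_k$ be the first $t$ with $\Phi_k(-t)\geq\Phi_k(n_k)$. Put $z_k=f^{-t_k}x_k$ and $L_k=t_k+n_k$. Then $\Phi_k(-t_k)\geq\Phi_k(n)$ for all $n\geq-t_k$, so $S_na(z_k)\leq-6\gamma n$ for all $n\geq 0$. Together with~\eqref{back}, this shows that $(z_k,L_k)$ is a string. The minimality of $t_k$ gives
\begin{equation}\label{weak}
S_{L_k}a(z_k)\geq-6\gamma L_k-\|a\|.
\end{equation}

\paragraph{Closing the string.}
Pass to a subsequence such that all $y_k$ are $\eta$-close to $y_1$, and all $z_k$ are $\eta/2$-close to one point $p'\in\orb(p)$. Since $y_1\in W^s$ and $S_na(y_1)\leq-6\gamma n$, the pair $(y_1,L)$ is a string for all large $L$. Fix such an $L$ with $d(f^Ly_1,p')<\eta/2$.

Lemma~\ref{shadow}, applied to $(z_k,L_k)$ and $(y_1,L)$, gives a periodic point $q_k\in\Lambda$. By (D1) it is $0$-contracting and $0$-expanding. It is $2\eps$-close to $p'$, so its orbit $O_k$ is related to $p$. By~\eqref{weak} and (D1),
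\[
\int a\,d\mu_{O_k}\geq\frac{-6\gamma L_k-(L+1)\|a\|}{L_k+L}-\gamma .
\]
The right side tends to $-7\gamma$. This contradicts (iii). \qed

\section{Replacing the past in codimension one: proof of Proposition 2}\label{s.p2}

In this section $\dim F=1$. We write $|I|$ for the length of an arc $I$.

\subsection{Full arcs}

A \emph{full arc} at $w\in\cH$ is an arc $I\subset W^u$ with endpoint $w$ such that $|I|=\delta$ and $|f^{-n}I|\leq\delta$ for all $n\geq0$. Its far backward iterates lie in $W^u_{loc}$, so by (D2) and (D3) it is tangent to $\cC^F$. By (D3), all sufficiently far backward iterates of a point of $\cH$ have a full arc.

Full arcs are produced by cutting:
\begin{quote}
$(*)$\quad Let $J\subset W^u$ be an arc with endpoint $v\in\cH$ such that $|f^{-n}J|\leq\delta$ for all $n\geq0$. If $j\geq1$ is the first time at which $|f^jJ|\geq\delta$, then $f^jv$ has a full arc.
\end{quote}
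Indeed, the subarc of $f^jJ$ of length $\delta$ that starts at $f^jv$ is full.

A full arc extends to only one side of its base point. The next lemma shows that this is enough.

\begin{lem}\label{cross}
Let $w_k\in\cH$ be $C$-contracting points with full arcs $I_k$, and let $\eps>0$. After passing to a subsequence, there is a set of diameter less than $\eps$ that contains all $w_k$ and in which, for any $k$ and $l$, either $I_k$ meets $\Sigma^s(w_l)$ or $I_l$ meets $\Sigma^s(w_k)$. The intersection point belongs to $\cH$.
\end{lem}

\begin{proof}
Assume that $w_k\to z$. Take coordinates $(s,t)\in\mathbb R^{d-1}\times\mathbb R$ centered at $z$, with $E(z)$ horizontal and $F(z)$ vertical. Fix a box $\{|s|<\kappa,\ |t|\leq\kappa\}$ of diameter much smaller than $\eps$, $\delta$ and the radius of the discs.

For large $k$, the disc $\Sigma^s(w_k)$ contains the graph of a function $\sigma_k$, defined on $\{|s|<\kappa\}$, that passes through $w_k$ and satisfies $|\sigma_k|<\kappa/2$. The arc $I_k$ is almost vertical, and runs inside the box from $w_k$ to the top or the bottom. After taking a subsequence, we may assume that it always reaches the top.

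The graphs are open pieces of the injectively immersed hypersurface $W^s$. Hence the set $\{\sigma_k=\sigma_l\}$ is open as well as closed. So either $\sigma_k\leq\sigma_l$ everywhere or $\sigma_l\leq\sigma_k$ everywhere. In the first case $I_k$ starts on or below the graph of $\sigma_l$ and ends above it, so it meets that graph. The second case is symmetric. The intersection is transverse because of the cones, so it belongs to $\cH$.
\end{proof}

\subsection{A full arc occurs shortly before each Pliss time}

Let $x\in\cP$. An integer $n\geq0$ is \emph{admissible} for $x$ if some $w\in\cH$ has a full arc and satisfies
\begin{equation}\label{adm}
d(f^{n+i}w,f^ix)\leq\delta e^{-\gamma(n+i)}\qquad\text{for all }i\geq0.
\end{equation}
Every large $n$ is admissible, with $w=f^{-n}x$. Let $n(x)$ be the least admissible integer. Note that $w$ need not lie on the orbit of $x$.

\begin{lem}\label{bounded}
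The function $n(x)$ is bounded on $\cP$.
\end{lem}

\begin{proof}
Suppose that $n_k=n(x_k)\to\infty$. Let $w_k$ satisfy~\eqref{adm} for $x_k$ and $n_k$, and let $I_k$ be a full arc at $w_k$.

\begin{claim}\label{min}
If $v\in\cH$ satisfies $d(f^iv,f^iw_k)\leq\delta(e^\gamma-1)e^{-\gamma i}$ for all $i\geq0$, then none of the points $f^jv$, $1\leq j\leq n_k$, has a full arc.
\end{claim}

Indeed, for such $j$ and all $i\geq0$,
\[
d\bigl(f^{n_k-j+i}(f^jv),f^ix_k\bigr)\leq\delta e^{\gamma}e^{-\gamma(n_k+i)}\leq\delta e^{-\gamma(n_k-j+i)}.
\]
A full arc at $f^jv$ would therefore make $n_k-j$ admissible.

Apply the claim to $v=w_k$. By $(*)$, we have $|f^jI_k|<\delta$ for $1\leq j\leq n_k$. On the other hand, (D2) gives $|f^jI_k|\geq\delta\exp(S_jb(w_k)-\gamma j)$ for these $j$. Therefore
\begin{equation}\label{slow}
S_jb(w_k)\leq\gamma j\qquad\text{for }0\leq j\leq n_k.
\end{equation}
By (i), $S_ja(w_k)\leq-19\gamma j$ in this range. After time $n_k$, the orbit of $w_k$ stays $\delta$-close to that of $x_k\in\cP$, so $S_ia(f^{n_k}w_k)\leq-3\gamma i$ for all $i$. Hence each $w_k$ is $0$-contracting.

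Let $K$ be the constant of Lemma~\ref{discs} for $C=0$. Apply Lemma~\ref{cross} with $\eps$ such that $K\eps\leq\delta(e^\gamma-1)$. Note that $K\eps<\delta$.

Since $w_1\in W^s$, there is $j_0\geq1$ with $S_{j_0}b(w_1)>2\gamma j_0$. Fix $k$ with $n_k\geq j_0$. By~\eqref{slow} and (D1), there is $j<j_0$ with
\begin{equation}\label{sep}
d(f^jw_1,f^jw_k)>4\delta.
\end{equation}
We have $j\geq1$ because $d(w_1,w_k)<\eps$. Lemma~\ref{cross} leaves two cases.

\emph{Case 1: $I_k$ meets $\Sigma^s(w_1)$ at a point $v$ that is $\eps$-close to $w_1$.} Then $d(f^jw_k,f^jv)\leq|f^jI_k|<\delta$ and $d(f^jv,f^jw_1)\leq K\eps<\delta$. This contradicts~\eqref{sep}.

\emph{Case 2: $I_1$ meets $\Sigma^s(w_k)$ at a point $v\in\cH$ that is $\eps$-close to $w_k$.} Then $v$ satisfies the hypothesis of Claim~\ref{min}. Let $J$ be the subarc of $I_1$ from $v$ to $w_1$. It satisfies $|f^{-n}J|\leq\delta$ for all $n\geq0$, and~\eqref{sep} gives
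\[
|f^jJ|\geq d(f^jv,f^jw_1)>3\delta.
\]
By $(*)$, the point $f^{j'}v$ has a full arc for some $1\leq j'\leq j<n_k$. This contradicts Claim~\ref{min}.
\end{proof}

\subsection{End of the proof}

Let $(x_k)$ be a sequence in $\cP$. By Lemma~\ref{bounded}, we may assume that $n(x_k)=n$ is constant. Take $w_k$ as in~\eqref{adm}, with full arcs $I_k$. By (D1), the $w_k$ are $C$-contracting for a common $C$.

It is enough to find a $\delta$-anchored subsequence of $(w_k)$. Indeed, if the points $v_k\in W^u_j$ anchor $(w_k)$, then the points $f^nv_k\in W^u_{j+n}$ anchor $(x_k)$ within $2\delta$. Apply Lemma~\ref{cross} with $K\eps\leq\delta$.

Suppose first that the alternative ``$I_1$ meets $\Sigma^s(w_k)$'' occurs for infinitely many $k$. The intersection points then anchor this subsequence, because $I_1$ lies in some $W^u_j$.

Otherwise, for all large $k$, the arc $I_k$ meets $\Sigma^s(w_1)$ at a point $u_k\in\cH$. The disc $\Sigma^s(w_1)$ lies in some $W^s_j$. So Proposition~\ref{p1} gives $C'$, independent of $k$, with
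\[
S_ib(f^{-i}u_k)\geq6\gamma i-C'\qquad\text{for all }i\geq0.
\]
Since $I_k$ is full, the backward orbits of $u_k$ and $w_k$ stay $\delta$-close. By (D1), the $w_k$ are $C'$-expanding. Lemma~\ref{both}, with the constant $\max(C,C')$, finishes the proof. \qed

\section{Non-hyperbolic classes without weak orbits: proof of Theorem B}\label{s.ex}

In both examples the class contains fixed points of different indices. A homoclinic class is transitive, so it is then not hyperbolic.

\subsection{An example in dimension three}

The orbits of this example pass near two saddles, and the time spent near each is dictated by the preceding contraction. A quarter turn between the two saddles cancels the expansion. Tangencies have a similar effect in~\cite{r,clr}.

\paragraph{The planar maps.}
Let $\lambda=1/10$ and $J=[\frac12,1]$. Inside a closed planar disc $D$, take five disjoint translates $P,Q,A,B,T$ of $[0,1]^2$, each with its own coordinates $(x,y)$. In $A$, put $A_0=\{x\leq\lambda\}$ and $A_1=\{x\in J\}$. Define $B_0,B_1\subset B$ in the same way. On the seven disjoint rectangles $P,Q,A_0,A_1,B_0,B_1,T$ we define two maps:
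\[
\begin{array}{lll}
f_0:&P\to P,&(x,y)\mapsto(\lambda x,\lambda y),\\
&Q\to P,&(x,y)\mapsto(\frac12+\lambda x,\lambda y),\\
&A_0\to A,\ \ B_0\to B,&(x,y)\mapsto(\lambda^{-1}x,\lambda^2y),\\
&A_1\to B,&(x,y)\mapsto(\lambda y,1-\lambda x),\\
&B_1\to P,&(x,y)\mapsto(\frac34+\lambda x,\lambda y),\\[3pt]
f_1:&P\to Q,\ \ Q\to A,&(x,y)\mapsto(\lambda x,1-\lambda y).
\end{array}
\]
In all remaining cases the rectangle is sent affinely into the interior of $T$. We arrange that $f_0$ preserves orientation, that $f_1$ reverses it, and that all fourteen images are pairwise disjoint.

Choose two disjoint discs in $D$, one around the images under $f_0$ and one around those under $f_1$. By the disc theorem~\cite{pal}, $f_0$ and $f_1$ extend to smooth embeddings $D\to\operatorname{int}D$ with disjoint images, affine near the rectangles.

\paragraph{The diffeomorphism.}
Form Smale's horseshoe on the ball $D\times[-1,2]$, with these two maps in the disc direction. This is an embedding $f$ of the ball into its interior such that
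\begin{align*}
f(u,z)&=(f_0(u),100z)&&\text{near }D\times[0,\tfrac1{100}],\\
f(u,z)&=(f_1(u),100(1-z))&&\text{near }D\times[\tfrac{99}{100},1].
\end{align*}
The part between these two slabs is folded into $\{z>1\}$, which the choice of orientations allows. The set $\{z\notin[0,1]\}$ is sent into $\{z<0\}$. Extend $f$ to a smooth diffeomorphism of $S^3$. An orbit that leaves $D\times[0,1]$ never accumulates on it again.

Let $p$ be the point with $z=0$ over the origin of $P$. It is a fixed point of index $2$.

\paragraph{The orbits in $W^u$.}
Consider an orbit in $W^u$ that stays in $D\times[0,1]$. It has an itinerary in $\{0,1\}^{\mathbb Z}$. Its planar coordinate starts at the origin of $P$ and moves by the corresponding maps $f_0,f_1$. Both maps send $T$ into itself, so we discard the orbits that enter $T$.

Call a point of $P$ with $x\in J$ an \emph{entry point}. If the orbit leaves the origin by the word $11$, it stays in $A_0$ forever. It then converges to the fixed point $q$ with $z=0$ over the origin of $A$, which has index $1$. If it leaves by the word $10$, it reaches an entry point. From an entry point, it either reads $0$ forever and converges to $p$, or follows one of two kinds of blocks, for some $n\geq2$.
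\begin{itemize}
\item The \emph{short block} $0^{n-2}10$ ends at an entry point. It has length $n$, and its planar derivative has norm $\lambda^n$.
\item The \emph{long block} begins with $0^{n-2}11$. This leads to a point of $A$ with $x\in\lambda^nJ$ and $y\in J$, and the next symbols must be $0$. After $n$ steps the point is in $A_1$, with $y\in\lambda^{2n}J$. One step takes it to $B$, with $x\in\lambda^{2n+1}J$. After $2n+1$ more steps it is in $B_1$, and one last step takes it to an entry point.
\end{itemize}
The long block has length $4n+3$. Along it, the derivative permutes the coordinate axes. After each of its five stages, the absolute values of the non-zero entries in the two rows are
\[
(\lambda^n,\lambda^n),\quad(1,\lambda^{3n}),\quad(\lambda^{3n+1},\lambda),\quad(\lambda^n,\lambda^{4n+3}),\quad(\lambda^{n+1},\lambda^{4n+4}).
\]
So, over any block of length $\ell$, the planar derivative has norm at most $\lambda^{\ell/4}$.

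\paragraph{The class $H(p)$.}
The itinerary made of $0^\infty10$, finitely many blocks and $0^\infty$ gives a homoclinic orbit. It is transverse, since $Df$ preserves the horizontal plane $E$ and the vertical line $F$ along it. Every homoclinic orbit other than $p$ has this form. On $H(p)$ we therefore have $\|Df|_E\|\leq10$ and $\mathfrak m(Df|_F)=100$, so $E\oplus F$ is dominated. Long blocks with $n\to\infty$ accumulate on $q$. Hence $q\in H(p)$, and the class is not hyperbolic.

Let $O\neq\{p\}$ be related to $p$. An orbit in $W^u\cap W^s(O)$ is not discarded, and it converges to neither $p$ nor $q$. So it follows infinitely many blocks. From some time on, its derivatives coincide with those along $O$. Hence the exponents of $O$ along $E$ are at most $\frac14\log\lambda$. The exponent along $F$ is $\log100$. This proves item 1 of Theorem~B for $(i,j)=(2,1)$.

\subsection{An example in dimension four}

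Here an orbit first contracts a direction of $F$, and then expands a direction of $E$. We force the two phases to have equal length. For this we store symbols in the digits of a point of a Cantor set, a classical device (see Moore~\cite{mo}).

\paragraph{Rules.}
Take an arc $I$ in the circle $\mathbb T$, and a closed arc $Z$ disjoint from it. For each of the six symbols $s\in\{0,1,2,\mathsf N,\mathsf L,\mathsf R\}$, choose an increasing affine map $\theta_s:I\to\operatorname{int}I$ of slope $\lambda=1/10$, so that the six images are disjoint. For a finite word $w=s_1\cdots s_k$, put $\theta_w=\theta_{s_1}\circ\cdots\circ\theta_{s_k}$. We identify infinite words with the points of the resulting Cantor set $\mathcal K$.

A \emph{rule} $w\to w'$ applies to the infinite words that begin with $w$, and replaces this prefix by $w'$. It is \emph{realized} by an orientation-preserving smooth diffeomorphism of $\mathbb T$ that equals $\theta_{w'}\circ\theta_w^{-1}$ on $\theta_w(I)$ and sends $Z\cup(\mathcal K\setminus\theta_w(I))$ into $Z$. Such a map exists, because the last set lies in a closed arc disjoint from $\theta_w(I)$.

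\paragraph{The diffeomorphism.}
We use eight letters $o,*,l_0,l_1,l_2,r_0,r_1,r_2$. For each letter $c$, let $\phi_c$ realize its $x$-rule and let $\psi_c^{-1}$ realize its $y$-rule, as listed below for $e\in\{0,1\}$. The last two rows give the derivatives at the points where the rules apply.
\[
\small
\begin{array}{c|cccccc}
c&o&l_2&l_e&*&r_e&r_2\\ \hline
x\text{-rule}&\mathsf N\to\mathsf N0&\mathsf N\to\mathsf L20&\mathsf L\to\mathsf Le0&\mathsf L\to\mathsf R1&\mathsf Re\to\mathsf R&\mathsf R1\to\mathsf N\\
y\text{-rule}&\emptyset\to0&1\to\emptyset&e\to\emptyset&\emptyset\to1&\emptyset\to e0&\emptyset\to20\\
\phi_c'&\lambda&\lambda^2&\lambda^2&\lambda&\lambda^{-1}&\lambda^{-1}\\
\psi_c'&\lambda^{-1}&\lambda&\lambda&\lambda^{-1}&\lambda^{-2}&\lambda^{-2}
\end{array}
\]
Let $h:S^2\to S^2$ be an affine Smale horseshoe with one leg for each letter and with rates $1000^{\pm1}$. Orbits that leave its square never accumulate on it again. Define $f$ on $S^2\times\mathbb T^2$ by
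\[
f(\xi,x,y)=(h(\xi),\phi_\xi(x),\psi_\xi(y)).
\]
Here $(\phi_\xi,\psi_\xi)=(\phi_c,\psi_c)$ near the leg $c$, and elsewhere we interpolate smoothly, using isotopies to the identity. Let $p$ be the fixed point with itinerary $o^\infty$, $x=\mathsf N00\cdots$ and $y=00\cdots$. It has index $2$.

For $n$ a power of $2$, define the word
\[
B_n=l_{u_n}\cdots l_{u_1}*r_{u_1}\cdots r_{u_n},
\]
where $u_n=2$, $u_i=1$ if $i<n$ is a power of $2$, and $u_i=0$ otherwise.

\begin{claim}
The itineraries of the homoclinic orbits of $p$ are exactly the concatenations of letters $o$ and finitely many words $B_n$. Along these orbits all the rules apply.
\end{claim}

\begin{proof}
A homoclinic orbit projects into the horseshoe, and its itinerary is $o$ at all large positive and negative times. In the far past its $x$-coordinate equals that of $p$. If an $x$-rule ever failed to apply, this coordinate would enter $Z$ and stay there. So all $x$-rules apply. Likewise all $y$-rules apply when the itinerary is read from right to left.

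The leading symbols $\mathsf N,\mathsf L,\mathsf R$ force the itinerary to consist of letters $o$ and words $l_{u_n}\cdots l_{u_1}*r_{v_1}\cdots r_{v_m}$. Here $u_n=v_m=2$, and all other subscripts are $0$ or $1$. Just after the letter $*$,
\[
x=\mathsf R\,1\,u_10\,u_20\cdots u_n0\cdots.
\]
The letter $r_{v_k}$ removes the $k$-th symbol after $\mathsf R$, which must equal $\min(v_k,1)$. The symbol $u_n=2$ cannot be removed, so $m<2n$. Moreover, for subscripts up to $m$, we have $v_1\neq0$ and $v_{2i+1}=0$ for $i\geq1$, while $v_{2i}\neq0$ exactly when $u_i\neq0$.

The $y$-rules give the same statements with $(u,n)$ and $(v,m)$ exchanged. By induction, the non-zero terms of $u$ and $v$ are exactly those whose position is a power of $2$. So $m$ and $n$ are powers of $2$ with $m<2n$ and $n<2m$. Hence $m=n$, and the word is $B_n$.

Conversely, all rules apply along such a concatenation. Determine $x$ from the past and $y$ from the future. Since the rules of $o$ contract towards the coordinates of $p$, the resulting orbit is homoclinic.
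\end{proof}

\paragraph{The class $H(p)$.}
Let $E$ be spanned by $\partial_x$ and the stable direction of $h$. Let $F$ be spanned by $\partial_y$ and the unstable direction of $h$. Along homoclinic orbits $Df$ is diagonal, so these orbits are transverse. On $H(p)$ we have $\|Df|_E\|=\phi_c'$ and $\mathfrak m(Df|_F)=\psi_c'$. The table gives $\phi_c'/\psi_c'\leq\lambda$, so $E\oplus F$ is dominated.

The word $B_n$ contains a run of $n/2-1$ letters $l_0$. In the middle of this run, $x$ begins with $\mathsf L$ followed by many zeros, and $y$ begins with many zeros. So $H(p)$ contains the fixed point with itinerary $l_0^\infty$, $x=\mathsf L00\cdots$ and $y=00\cdots$. This point has index $3$, and the class is not hyperbolic.

Let $O$ be related to $p$. Each finite piece of its itinerary occurs in a homoclinic itinerary. It cannot use only $l_0,l_1$ or only $r_0,r_1$, since its index would then be $3$ or $1$. So it is a periodic concatenation of letters $o$ and words $B_n$. The word $B_n$ has length $2n+1$, and along it
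\[
\prod\phi_c'=\lambda^{n+1},\qquad\prod\psi_c'=\lambda^{-(n+1)}.
\]
Hence Definition~\ref{period} holds with $m=1$ and $\chi=\frac12\log10$. The class is hyperbolic at the period.

\subsection{End of the proof}

Multiply either example by a north--south diffeomorphism of the circle, and pair $p$ with the sink or with the source. The new class is the product of the old one with that point. If the rate there is strong enough, this adds one dimension to $E$ or to $F$ and preserves all the properties above. Repeating this, and passing to the inverse when needed, gives all the pairs $(i,j)$ in Theorem~B.

It remains to check the last assertion of item 2. Use the metric and the cones of Section~\ref{s.metric}. Let $g$ be $C^1$-close to $f$, and equal to $f$ on a periodic orbit $O$ related to $p$. Along $O$, the map $Dg$ preserves $\cC^F$ and stretches its vectors by at least $e^{b-2\gamma}$. By (iii), $\dim F$ of the exponents of $O$ for $g$ exceed $8\gamma$. Symmetrically, the other $\dim E$ exponents are below $-8\gamma$. The closeness required of $g$ does not depend on $O$. \qed

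\end{document}
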